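\documentclass[10pt]{article}
\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\pg}{\pi_G}
\newcommand{\gsp}{\gamma_{\mathrm{sp}}}
\newcommand{\Rsp}{R_{\mathrm{sp}}}
\newcommand{\gd}{\gamma_{\mathrm{diff}}}
\newcommand{\eps}{\varepsilon}

\title{Band Random Graphs in the Supercritical Phase:\\ Giant Component, Spectral Gap, and Hitting Times}
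\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Retain each edge of the cycle power $C_n^m$ independently with probability $p$, and put $\mu=2mp$. Chakraborty, Luh and Singh found the spectral gap and the mean hitting times of this graph when $m\gg\log n$ and $\mu\geq c\log n$ with $c>1$. We determine both for the largest component, assuming only that $m\to\infty$, that $\mu\geq\mu_0>1$, and that some retained cycle winds around $\Z_n$. The last condition holds with high probability as soon as $m^2\log\frac1{1-p}\geq C\log n$, which is optimal up to the constant.

Let $q$ be the extinction probability of a Poisson$(\mu)$ branching process. The diffusion constant of the host graph is multiplied by
$$
\sigma=1-\frac{2}{\mu(1+q)}.
$$
If $m=o(n)$ or $\mu=o(\log n)$, the lazy-walk spectral gap is asymptotic to
$$
\min\left\{\sigma\,\frac{\pi^2m^2}{3n^2},\ \frac{\Lambda(\mu)^2}{\log^2n}\right\},
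$$
where $\Lambda$ is an explicit integral. Uniformly over pairs of vertices at cyclic distance $r$, the mean hitting time is a short-time Green function term plus $3r(n-r)/(\sigma m^2)$, with error $o(n+n^2/m^2)$. We also obtain the leading constant of the maximal hitting time.
\end{abstract}

\section{Introduction}

Above its connectivity threshold, a random subgraph of the cycle power $C_n^m$ transports random walk at the same rate as $C_n^m$. Chakraborty, Luh and Singh \cite{CLS} proved this for bandwidth $m\gg\log n$ and expected degree at least $c\log n$, with $c>1$ fixed. They showed that the spectral gap is asymptotic to that of the host, and that the mean hitting time is the sum of a target-degree term and a quadratic function of cyclic distance. A giant component, however, appears long before the graph is connected. How does the walk move on it?

We answer this question for every expected degree $\mu\geq\mu_0>1$ and every bandwidth $m\to\infty$, on the event that the graph winds around the cycle. Two effects arise that are absent above the connectivity threshold. When the degree is bounded, diffusion is slowed by a constant factor, which we compute. In addition, pendant trees trap the walk, and for large bandwidth they determine the spectral gap and the maximal hitting time.

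The proofs in \cite{CLS} use the concentration of every degree and of the adjacency matrix. Both fail at bounded degree, and the Fourier modes of the host no longer have the correct energy. We use instead a corrector built from the random walk, together with an isoperimetric inequality that tolerates traps.

\subsection{Model and notation}

The host $H=C_n^m$ has vertex set $\Z_n$, and joins $x\neq y$ when their cyclic distance $r_{xy}$ is at most $m$. The band random graph $G=G(n,p,m)$ keeps each host edge independently with probability $p\in(0,1)$. Throughout, $n\to\infty$ and
\begin{equation}\label{eq:standing}
m\to\infty,\qquad m<n/2,\qquad \mu:=2mp\geq\mu_0,
\end{equation}
where $\mu_0>1$ is fixed. Let $C_1,C_2$ be the two largest components, let $d(x)$ be the degree of $x$ in $G$, and put $V:=2|E(C_1)|$.

An oriented edge $(x,y)$ has a \emph{displacement} $r(x,y)\in[-m,m]$, congruent to $y-x$. A cycle \emph{winds} if its displacements have nonzero sum. Let $\cW$ be the event that $G$ contains a winding cycle. An event $A$ holds \emph{with high probability on $\cW$} if $\Prob(\cW\setminus A)\to0$. Asymptotic relations between random quantities are meant in probability, in the same sense.

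Let $q=q(\mu)\in(0,1)$ solve $q=e^{-\mu(1-q)}$, and set
$$
\sigma:=1-\frac2{\mu(1+q)},\qquad
\kappa_m:=\frac1m\sum_{r=1}^mr^2\sim\frac{m^2}3,\qquad
\Gamma_{n,m}:=\frac1m\sum_{r=1}^m\sin^2\frac{\pi r}n,
$$
$$
I(\mu):=\mu-1-\log\mu,\qquad
\Lambda(\mu):=\int_0^\infty\bigl(\mu-\log\mu-u^2-e^{-u^2}\bigr)_+^{1/2}\,du .
$$
Since $\mu=\log(1/q)/(1-q)>2/(1+q)$, the factor $\sigma$ is bounded away from zero under \eqref{eq:standing}. It tends to one as $\mu\to\infty$. The lazy-walk gap of the host is asymptotic to $\Gamma_{n,m}$ when $m\gg\log n$ \cite[Section 5.1]{CLS}, and $\Gamma_{n,m}\sim\pi^2\kappa_m/n^2$ when $m=o(n)$.

\subsection{Main results}

\paragraph{The giant component.}
Our first theorem fixes the range of the other results. Put $\omega:=m^2\log\frac1{1-p}$.

\begin{theorem}[Winding and the giant component]\label{thm:giant}
Assume \eqref{eq:standing} and fix $\eps\in(0,1)$.
\begin{enumerate}
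\item[(a)] There is $C=C(\mu_0)$ such that $\Prob(\cW)\to1$ if $\omega\geq C\log n$. When $\mu\to\infty$, it suffices that $\omega\geq(2+\eps)\log n$. If $\omega\leq(2-\eps)\log n$, then with high probability $\cW$ fails and $|C_1|=o(n)$.
\item[(b)] With high probability on $\cW$, $|C_1|\sim(1-q)n$ and $V\sim\mu(1-q^2)n$.
\item[(c)] If $\omega\gg\log n$, then with high probability $|C_2|\leq(1+\eps)\log n/I(2\omega/m)$.
\end{enumerate}
\end{theorem}

Thus $\cW$ holds with high probability for every $\mu\geq\mu_0$ if $m\gg\log n$. It also holds with high probability in the connectivity window $n(1-p)^{2m}\to\lambda\in(0,\infty)$, for every $m\to\infty$. In that window, (c) says that all components other than $C_1$ are isolated vertices, which was proved in \cite{CLS} for $m\gg\log n$.

\paragraph{Spectral gap.}
Let $Q$ be the transition matrix of lazy simple random walk on $C_1$, and let $\gamma$ be its spectral gap.

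\begin{theorem}[Sharp spectral gap in the supercritical phase]\label{thm:gap}
Assume \eqref{eq:standing}. The following hold with high probability on $\cW$.
\begin{enumerate}
\item[(a)] If $\min\{m/n,\ \mu/\log n\}\to0$, then
$$
\gamma\sim\min\left\{\sigma\,\frac{\pi^2\kappa_m}{n^2},\ \frac{\Lambda(\mu)^2}{\log^2n}\right\}.
$$
\item[(b)] If $m/n\to\rho>0$ and $\mu/\log n\to a\in(0,1]$, where $1/a\notin\{2,3,\ldots\}$, then
$$
\gamma=\min\left\{\Gamma_{n,m},\ \sin^2\frac{\pi}{4\lfloor1/a\rfloor}\right\}+o(1).
$$
\end{enumerate}
\end{theorem}

For $m/n\to\rho>0$ and $a>1$, the gap is $\Gamma_{n,m}+o(1)$ by \cite{CLS}. Since $\Lambda(\mu)\asymp\mu$, the first term in (a) is the smaller one when $m\ll\mu n/\log n$. For such $m=o(n)$, the giant component has asymptotically the gap of the host if and only if $\mu\to\infty$, however slowly.

\paragraph{Point-to-point mean hitting times.}
Let $H_G(x,y)$ be the mean time that (non-lazy) simple random walk from $x$ takes to reach $y$. With $T:=\lceil\log^4n\rceil$, define the short-time Green function
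$$
g_y(x):=\frac1{2d(y)}\sum_{t=0}^{2T-1}Q^t(x,y).
$$

\begin{theorem}[Uniform hitting-time asymptotics]\label{thm:hit}
Assume \eqref{eq:standing}. With high probability on $\cW$, uniformly over $x,y\in C_1$,
$$
H_G(x,y)=V\bigl(g_y(y)-g_y(x)\bigr)+\frac{r_{xy}(n-r_{xy})}{\sigma\kappa_m}+o\left(n+\frac{n^2}{m^2}\right).
$$
\end{theorem}

The error is the same as in \cite{CLS}. The first term replaces their $V/d(y)$, and it is negligible when $m\leq n^{1/10}$. In particular, their formula for $\mu\geq c\log n$ remains true for all $m\to\infty$. The maximum of the first term can be evaluated.

\begin{corollary}[Maximal hitting time]\label{cor:max}
Assume \eqref{eq:standing} and $\mu/\log n\to a\in[0,\infty]$, where $1/a\notin\{2,3,\ldots\}$. With high probability on $\cW$,
$$
\max_{x,y\in C_1}H_G(x,y)\sim\frac{n^2}{4\sigma\kappa_m}+\varrho\,\mu(1-q^2)n,
\qquad
\varrho:=\begin{cases}
\log n/\log\frac1{\mu q},&a=0,\\
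\lfloor1/a\rfloor,&0<a<1,\\
1/\min_{y\in C_1}d(y),&a\geq1.
\end{cases}
$$
\end{corollary}

For example, if $\mu>1$ is fixed and $\log n\ll m\ll n/\log n$, then
$$
\gamma\sim\sigma\frac{\pi^2m^2}{3n^2},\qquad
\max_{x,y}H_G(x,y)\sim\frac{3n^2}{4\sigma m^2}+\frac{\mu(1-q^2)}{\log\frac1{\mu q}}\,n\log n .
$$

\subsection{Proof strategy}

\paragraph{The giant component.}
We cut the cycle into blocks of length about $m/2$. Most blocks contain a local giant that survives the deletion of $c\mu m$ edges. Sets of low density in every block are handled by counting forests. Together these facts give an isoperimetric inequality on $C_1$, and hence an $L^{4/3}$ comparison between a function and its block medians.

\paragraph{The factor $\sigma$.}
We move each vertex to the mean position of the lazy walk after $t$ steps. The new edge displacements form an almost divergence-free field. Locally the original displacements are independent and symmetric, so the energy of this field is $\kappa_m$ times a trace. For large $t$, the trace is close to $|E(C_1)|-|C_1|\sim\sigma|E(C_1)|$. The field serves both as the gradient of a test function and as a test flow, and this identifies the limit of the Dirichlet form.

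\paragraph{Spectral gap and hitting times.}
Truncation splits an eigenfunction into a diffusive part and a part carried by traps. A weighted count of trees controls the second part. For hitting times, we remove the first $2T$ steps exactly. What remains is an inner product of smoothed measures, which we read off from the limiting form.

\subsection{Context and related work}

The closest work is \cite{CLS}. Chakraborty and Luh \cite{CL} subsequently studied the top of the adjacency spectrum for fixed $p$. The branching-process approximation of spread-out percolation goes back to Penrose \cite{Pen} and Bollob\'as, Janson and Riordan \cite{BJR}. Our local giants are built by sprinkling \cite{AKS}, and are made robust by the thinning argument of Luczak and McDiarmid \cite{LM}.

Correctors are the standard tool for random walk on supercritical clusters \cite{BB,MP}. There the diffusion constant is given by a variational problem; see \cite{GZ} for its regularity. Our $\sigma$ coincides with the speed of simple random walk on a Poisson Galton--Watson tree conditioned to survive, computed by Lyons, Pemantle and Peres \cite{LPP}. We do not use their theorem. The trace computation is related to the fact that the wired spanning forest has mean degree two \cite{AL}.

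For the Erd\H{o}s--R\'enyi giant at fixed mean degree, traps produce a mixing time of order $\log^2n$ \cite{FR,BKW}. They also produce Lifshitz tails \cite{KKM}, and the constant $\mu(1-q^2)/\log\frac1{\mu q}$ occurs in the cover time \cite{CF}. Hoffman, Kahle and Paquette \cite{HKP} showed that the normalized gap of the giant tends to one down to mean degree $\frac12\log n$. Ducatez and Rivier \cite{DR} found that pendant paths determine the gap of the combinatorial Laplacian at smaller logarithmic degree. Our proof of Theorem~\ref{thm:gap}(b) adapts their decomposition according to degree.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:giant} proves Theorem~\ref{thm:giant}. Section~\ref{sec:hom} finds the limit of the Dirichlet form, and Section~\ref{sec:traps} analyses traps. The transport results are proved in Sections~\ref{sec:gap} and~\ref{sec:hit}. Section~\ref{sec:open} lists what remains open.

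\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Passing to subsequences, we assume that
$$
\mu\to\mu_\infty\in(1,\infty],\qquad m/n\to\rho\in[0,\tfrac12],\qquad \mu/\log n\to a\in[0,\infty],
$$
and that either $m\leq n^{1/10}$ for all $n$ (the \emph{narrow} case) or $m>n^{1/10}$ for all $n$ (the \emph{wide} case). Constants $c,C$ may depend on $\mu_0$ and on these limits. Inequalities are claimed for large $n$.

From Section~\ref{sec:hom} on, we use countably many events that hold with high probability on $\cW$. By a diagonal argument, there are events $\mathcal G_n\subseteq\cW$ with $\Prob(\cW\setminus\mathcal G_n)\to0$ on which each of them holds for large $n$. It therefore suffices to prove limit statements along an arbitrary deterministic sequence of graphs in $\mathcal G_n$. The index $n$ is suppressed.

\subsection{Energies and random walks}

For $S\subseteq\Z_n$, let $\vol(S):=\sum_{x\in S}d(x)$, and let $\partial S$ be the set of retained edges with exactly one endpoint in $S$. Unless stated otherwise, edges are oriented so that their displacement is positive. For $f:C_1\to\mathbb R$, put
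$$
\nabla f(x,y):=f(y)-f(x),\qquad \En(f):=\sum_{e\in E(C_1)}\nabla f(e)^2 .
$$
We write $\En_J$ when only edges inside $J$ are counted. Let $\pg:=d/V$, and let $\|\cdot\|_s$ be the norm of $L^s(\pg)$. Then
$$
\gamma=\min_{f\ \mathrm{nonconstant}}\frac{\En(f)}{2V\Var_{\pg}(f)} .
$$
We often use the co-area formula $\int|\partial\{f>v\}|\,dv=\sum_e|\nabla f(e)|$. Applied to $g^2$, it gives Cheeger's inequality: if $g\geq0$ and each set $S=\{g>v\}$, $v\geq0$, satisfies $\vol(S)\leq K|\partial S|$, then
\begin{equation}\label{eq:cheeger}
\sum_xd(x)g(x)^2\leq2K^2\En(g).
\end{equation}

We also use the following \emph{splitting fact}. Suppose $|Z|\geq3u$, and every component of some graph misses more than $u$ vertices of $Z$. Then the components can be grouped into two classes, each containing at least $u$ vertices of $Z$. Indeed, take a single component if one contains $u$ vertices of $Z$, and otherwise collect components greedily.

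\subsection{Local limits and concentration}

Let $G_k$ be the union of the components with at least $k$ vertices. Suppose $\mu_\infty<\infty$. A ball of fixed radius in $G$, around a vertex or around an edge conditioned to be retained, can be coupled with a random tree, with failure probability $o(1)$. In this tree, every vertex independently has a child at each displacement $\pm1,\ldots,\pm m$ with probability $p$. Its shape converges to a Poisson$(\mu_\infty)$ Galton--Watson tree, or to two such trees joined by an edge. The number of edges in a ball of fixed radius has bounded moments.

If $X$ depends on $M$ edge indicators, and changing one of them changes $X$ by at most $b$, then Freedman's inequality \cite{Fre} gives
\begin{equation}\label{eq:freedman}
\Prob(|X-\E X|\geq u)\leq2\exp\left(-\frac{u^2}{2b^2Mp+2bu/3}\right).
\end{equation}

Let $\Psi(e)$ be bounded, zero unless $e$ is retained, and determined by the ball of a fixed radius $t$ around $e$. If $\mu_\infty<\infty$, then for every set $\mathcal F$ of host edges,
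\begin{equation}\label{eq:var}
\Var\sum_{e\in\mathcal F}\Psi(e)=O(p|\mathcal F|).
\end{equation}
Indeed, the Efron--Stein inequality bounds the variance by the expected sum, over retained edges $e'$, of the squared effect of deleting $e'$. This is at most a constant times the expected number of triples $(e_1,e',e_2)$ of retained edges with $e_1\in\mathcal F$ and with $e',e_2$ within distance $2t+2$ of $e_1$. If $\Psi(e)$ depends only on the indicator of $e$, then \eqref{eq:var} holds for all $\mu$ by independence.

\section{The giant component}\label{sec:giant}

Partition $\Z_n$ into $N:=\lceil n/\lfloor m/2\rfloor\rceil$ consecutive \emph{blocks} $B_1,\ldots,B_N$, with endpoints $\lfloor in/N\rfloor$. Their lengths lie between $m/3$ and $m/2$. The host neighbours of a vertex meet at most eight blocks, and an edge passes over at most four block boundaries.

Let $\delta\leq(1-q(\mu_0))/100$ be small in terms of $\mu_0$. It is fixed, except that we let it tend to zero in the proof of Theorem~\ref{thm:giant}. A set is \emph{sparse} if it has at most $2\delta m$ vertices in every block.

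\subsection{Robust local giants}

\begin{lemma}[Robust local giant]\label{lem:local}
There are $\ell_0$ and $c>0$, depending on $\delta$, with the following property. Let $\Omega$ be an arc with $m/3\leq|\Omega|\leq m$, and let $\Omega^+$ be its $\ell_0m$-neighbourhood in cyclic distance. With probability at least $1-e^{-cm}$:
\begin{enumerate}
\item[(i)] at most $(1-q)|\Omega|+\delta m$ vertices of $\Omega$ lie in $G_{\ell_0}$;
\item[(ii)] after any $c\mu m$ or fewer edges are deleted, some component of $G[\Omega^+]$ contains at least $(1-q)|\Omega|-\delta m$ vertices of $\Omega$;
\item[(iii)] $\vol(\Omega)\leq4\mu m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of retained edges meeting $\Omega$ is binomial with mean at most $\mu m$. Chernoff's bound gives (iii).

Suppose $\mu_\infty=\infty$. Then $q\to0$, so (i) holds with $\ell_0=1$. The set $\Omega$ is a host clique. By Chernoff's bound and a union bound over $3^m$ pairs, with probability at least $1-e^{-m}$ any two disjoint subsets of $\Omega$ of size at least $\delta m$ are joined by more than $\delta^2\mu m/4$ edges. The splitting fact gives (ii).

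Now suppose $\mu_\infty<\infty$. For large $\ell_0$, the count in (i) has mean at most $(1-q)|\Omega|+\delta m/2$. It depends on $O(m^2)$ edges, and one edge changes it by at most $2\ell_0$. Thus (i) follows from \eqref{eq:freedman}.

For (ii), couple $G'\subseteq G''\subseteq G$ with retention probabilities $(1-2\eta)p$, $(1-\eta)p$ and $p$. Let $Z$ be the set of $x\in\Omega$ whose ball of radius $\ell_0$ in $G'$ has at least $\ell_0^2$ vertices. A supercritical Poisson branching process grows exponentially when it survives. Hence $\E|Z|\geq(1-q)|\Omega|-\delta m/4$ if $\eta$ is small and $\ell_0$ is large.

If adding an edge moves $x$ into $Z$, then $x$ was already joined to an endpoint of that edge by a path of length less than $\ell_0$, through vertices of degree less than $\ell_0^2$. So one edge changes $|Z|$ by at most $2\ell_0^{2\ell_0}$. By \eqref{eq:freedman}, $|Z|\geq(1-q)|\Omega|-\delta m/2$ except with exponentially small probability.

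At most $|\Omega^+|/\ell_0^2\leq3m/\ell_0$ components of $G'[\Omega^+]$ meet $Z$. Given $G'$, the splitting fact bounds the probability that every component of $G''[\Omega^+]$ misses more than $\delta m/2$ vertices of $Z$ by
$$
2^{3m/\ell_0}(1-\eta p)^{\delta^2m^2/4}.
$$
This is exponentially small in $m$ if $\ell_0$ is large. Thus $G''[\Omega^+]$ has a component of the size required in (ii), with probability at least $1-e^{-c'm}$.

If (ii) fails for $G$, then with conditional probability at least $\eta^{c\mu m}$ all the deleted edges are absent from $G''$. So (ii) fails with probability at most $\eta^{-c\mu m}e^{-c'm}$. Take $c$ small.
\end{proof}

Call $B_i$ \emph{good} if (i)--(iii) hold for both $\Omega=B_i$ and $\Omega=B_i\cup B_{i+1}$. For such $\Omega$, the component in (ii) misses at most $2\delta m$ vertices of $\Omega\cap G_{\ell_0}$. Let $A_i$ be this component for $\Omega=B_i$, with no edge deleted, so that $|A_i\cap B_i|\geq32\delta m$. We record three consequences.

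First, if $B_i$ and $B_{i+1}$ are good, then $A_i$ and $A_{i+1}$ are joined in $G[(B_i\cup B_{i+1})^+]$, because the component for the union meets both. Second, if all blocks are good, then the $A_i$ lie in $C_1$ and every other component is sparse. Third, let $B_i$ be good, $\Omega\in\{B_i,B_i\cup B_{i+1}\}$ and $S\subseteq C_1$. Deleting $\partial S$ in (ii) shows that
\begin{equation}\label{eq:cut}
\min\bigl\{|S\cap\Omega|,\ |(C_1\setminus S)\cap\Omega|\bigr\}>2\delta m
\quad\Longrightarrow\quad
\partial S\text{ has more than $c\mu m$ edges in }\Omega^+ .
\end{equation}

\subsection{Sparse sets}

\begin{lemma}[Expansion of sparse sets]\label{lem:forest}
Let $R\subseteq\Z_n$ be nonempty and let $t>0$. With probability at least $1-Ce^{-t}$, every sparse $S$ such that $R$ consists of one vertex from each component of $G[S]$ satisfies
$$
\vol(S)+\mu|S|\leq C(|\partial S|+t).
$$
Consequently, with high probability, every sparse $S$ for which $G[S]$ has $j\geq1$ components satisfies
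\begin{equation}\label{eq:sparse}
\vol(S)+\mu|S|\leq C\bigl(|\partial S|+j\log(en/j)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
A host forest with $s$ vertices and root set $R$ is encoded by a breadth-first search which lists, for each vertex, those of its $2m$ neighbours that are its children. The expected number of such forests in $G$ is therefore at most
\begin{equation}\label{eq:forests}
\binom{2ms}{s-|R|}p^{s-|R|}\leq(e\mu)^s .
\end{equation}
Fix such a forest, with sparse vertex set $S$. Each vertex has at most $16\delta m$ host neighbours in $S$. Let $X$ count the retained edges inside $S$ that are not in the forest, and put $Y:=|\partial S|$. These are binomial variables, independent of each other and of the forest, with $\E X\leq4\delta\mu s$ and $\E Y\geq(1-8\delta)\mu s$. For $0<\alpha\leq1$ and $b>0$,
$$
\E e^{\alpha X-bY}\leq\exp\bigl(8\delta\mu s-(1-8\delta)(1-e^{-b})\mu s\bigr).
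$$
We have $(1+\log\mu)/\mu\leq(1+\log\mu_0)/\mu_0<1$. So for small $\alpha,\delta$ and large $b$, the sum of $e^{\alpha(\mu s+X)-bY}$ over retained forests with sparse vertex set has mean at most $\sum_se^{-\alpha s}$. Markov's inequality and $\vol(S)\leq2(s+X)+Y$ give the first claim. For the second, take $t=3j\log(en/j)$ and sum over the $\binom nj$ sets $R$ and over $j$.
\end{proof}

\subsection{Safe blocks}

In the wide case, all blocks are good with high probability, and we call every block \emph{safe}. In the narrow case there may be bad blocks. For an arc $J$, let $J^*$ be its $2m^3$-neighbourhood. In the narrow case, $B_i$ is \emph{safe} if:
\begin{itemize}
\item all blocks meeting $B_i^*$ are good;
\item every vertex within distance $m$ of $B_i$, whose component reaches distance more than $m^3$ from $B_i$, is joined to $A_i$ in $G[B_i^*]$.
\end{itemize}

\begin{lemma}[Structure in the narrow case]\label{lem:safe}
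In the narrow case, with high probability on $\cW$, at most $e^{-cm}N$ blocks are unsafe, and $A_i\subseteq C_1$ for every safe $B_i$. Moreover, if $J$ is a safe block, or the arc from one safe block to the next with both included, then $C_1\cap J$ lies in one component of $G[J^*]$.
\end{lemma}

\begin{proof}
Suppose the first condition holds at $B_i$ and a vertex $x$ violates the second. Let $S$ be the component of $x$ in the graph induced on the $m^3$-neighbourhood of $B_i$. Then $|S|\geq m^2/2$. For each block $B_j$ meeting this neighbourhood, $A_j$ is joined to $A_i$ in $G[B_i^*]$. So $S$ avoids $A_j$, and $S$ is sparse. The edges of $\partial S$ leave the neighbourhood, so $|\partial S|\leq C\mu m$ by Lemma~\ref{lem:local}(iii). This violates the inequality of Lemma~\ref{lem:forest} for $R=\{x\}$ and $t=m$. A block is therefore unsafe with probability at most $e^{-cm}$. Markov's inequality gives the first claim, with a smaller $c$.

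A winding cycle passes within distance $m$ of every block, so its component contains $A_i$ for every safe $B_i$. Any other component has at most $2\delta m$ vertices in each safe block, and is therefore smaller.

The last claim is immediate if $J$ is a single block. Otherwise, let $J$ run from $B_i$ to $B_j$, and note that $|J|=o(n)$. A path in $C_1$ that leaves $J$ first comes within distance $m$ of $B_i$ or $B_j$. So every vertex of $C_1\cap J$ is joined to $A_i$ or $A_j$ in $G[J^*]$. Finally, lift a winding cycle to $\Z$. It contains a segment inside $J$ that starts within distance $m$ of $B_i$ and ends within distance $m$ of $B_j$. This segment joins $A_i$ to $A_j$.
\end{proof}

\subsection{Winding and component sizes}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
\emph{Absence of winding.}
If $\omega\leq(2-\eps)\log n$, then $m\leq2\omega/\mu\leq4\log n$. The gap between two consecutive vertices is passed over by $m(m+1)/2$ host edges. All are absent with probability at least $n^{-1+\eps/3}$, independently for gaps $m$ apart. With high probability every arc of length $n^{1-\eps/4}$ contains such an empty gap. Then $\cW$ fails and $|C_1|=o(n)$.

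\medskip\noindent\emph{Winding when $\rho>0$.}
By monotonicity we may take $\mu=\mu_0$. Fix a large even $k$. A $k$-step host walk is closed with probability at least $1/n$. It has total displacement zero with probability $O(1/(m\sqrt k))$, and it is closed with a further repeated vertex with probability $O_k(m^{-2})$. So the expected number of winding $k$-cycles in $G$ is at least $\mu^k/(4k)$. Two distinct cycles sharing an edge span more edges than vertices, so such pairs contribute $o(1)$ to the variance. Chebyshev's inequality gives $\Prob(\cW^c)\leq4k\mu^{-k}+o(1)$. Let $k\to\infty$.

\medskip\noindent\emph{Winding when $\rho=0$.}
Suppose first that $\omega\geq(2+\eps)\log n$ and $\mu\geq K$, where $\delta$ is small and $K$ is large in terms of $\eps$. Note that $\omega/m\geq K/2$. Call an arc of $m$ vertices \emph{fine} if it induces a graph with a component missing at most $\delta m$ of its vertices. By the splitting fact, an arc fails to be fine with probability at most
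\begin{equation}\label{eq:fine}
2^m(1-p)^{\delta m^2/2}\leq e^{-\delta\omega/4}.
\end{equation}
Place $\lfloor n/m\rfloor$ such arcs consecutively around the cycle. With high probability, any $\lceil4/\delta\rceil$ successive arcs include a fine one.

Let $J$ be the arc from one fine arc to the next, with both included, so $|J|\leq6m/\delta$. Suppose their large components are not joined in $G[J]$, and let $S$ be the component of $G[J]$ containing the first. For each $r\leq m$, the arc $J$ splits into $r$ host paths of step $r$. At least $r-2\delta m$ of them start in $S$ and end outside it. So there are at least $(\frac12-2\delta)m^2$ host edges between $S$ and $J\setminus S$, and none is retained. The probability that such $J$ and $S$ exist is at most
$$
Cn\,2^{6m/\delta}e^{-(1/2-2\delta)\omega}\longrightarrow0 .
$$
Concatenating the connections gives a closed walk of displacement $n$, which contains a winding cycle.

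If $\mu<K$ and $\omega\geq C\log n$, then $m\geq(C/K)\log n$. By monotonicity take $\mu=\mu_0$. For large $C$, all blocks are good with high probability. The connections from $A_i$ to $A_{i+1}$ again give a winding cycle. This proves (a).

\medskip\noindent\emph{Size and volume.}
Lemmas~\ref{lem:local} and~\ref{lem:safe} give $|C_1|=(1-q+O(\delta))n$ and $|G_{\ell_0}\setminus C_1|=O(\delta n)$ for every small $\delta$. Since $\E\sum_xd(x)^2=O(\mu^2n)$, Cauchy--Schwarz yields, for each $\eta>0$,
\begin{equation}\label{eq:rest}
\lim_{k\to\infty}\limsup_{n\to\infty}\Prob\bigl(\cW\cap\{\vol(G_k\setminus C_1)>\eta\mu n\}\bigr)=0 .
\end{equation}
When $\mu_\infty=\infty$, the inner limit is already zero for $k=1$. When $\mu_\infty<\infty$, the probability that a retained edge lies in $G_k$ tends to $1-q(\mu_\infty)^2$ as $n\to\infty$ and then $k\to\infty$. With \eqref{eq:var}, we obtain, with high probability on $\cW$ and uniformly over arcs $J$,
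\begin{equation}\label{eq:volume}
\vol(C_1\cap J)=\mu(1-q^2)|J|+o(\mu n).
\end{equation}
This proves (b).

\medskip\noindent\emph{The other components.}
Let $\omega\gg\log n$ and fix $\delta$. If $\mu_\infty<\infty$, then $m\gg\log n$, and all blocks are good with high probability. If $\mu_\infty=\infty$, then by \eqref{eq:fine} all arcs of $m$ vertices are fine with high probability, and the large components of arcs shifted by one vertex intersect. In both cases every component other than $C_1$ is sparse. Put $\hat\mu:=2\omega/m\geq\mu$. By \eqref{eq:forests}, the expected number of sparse components of size $s$ is at most
$$
n(e\mu)^s(1-p)^{2m(1-8\delta)s}\leq n\exp\bigl(-s(I(\hat\mu)-8\delta\hat\mu)\bigr).
$$
Since $I(\hat\mu)\geq c\hat\mu$, summing over $s>(1+\eps)\log n/I(\hat\mu)$ with $\delta$ small proves (c).
\end{proof}

\section{The limiting Dirichlet form}\label{sec:hom}

Define the effective conductivity and the normalized energy by
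$$
\cK:=\tfrac12\sigma\kappa_m\mu(1-q^2)=\kappa_m\left(\tfrac12\mu(1-q^2)-(1-q)\right),
\qquad
\cD(f):=\frac{n\En(f)}{\cK}.
$$
Thus $\cK\asymp\mu m^2$ and $V/(2\cK)\sim n/(\sigma\kappa_m)$. We show that, when $m=o(n)$, the form $\cD$ converges to $\int F'^2$ on the circle $\mathbb T=\mathbb R/\Z$.

\subsection{Comparison with block medians}

For a safe block $B_i$, let $f_i$ be the lower median of $f$ on $C_1\cap B_i$, with respect to counting measure. For an unsafe block, put $f_i:=f_{i-1}$. Let $\bar f$ equal $f_i$ on $C_1\cap B_i$, and put $\Delta_i:=f_{i+1}-f_i$. Let $\cS$ be the set of $i$ for which $B_i$ and $B_{i+1}$ are both safe. An edge is \emph{exceptional} if it has an endpoint within distance $m$ of an unsafe block. There are at most $e^{-cm}n$ exceptional edges, and none in the wide case.

\begin{lemma}[Block comparison]\label{lem:median}
With high probability on $\cW$, every $f:C_1\to\mathbb R$ satisfies
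\begin{align}
\sum_{i\in\cS}\Delta_i^2&\leq\frac{C\En(f)}{\mu m},\label{eq:delta}\\
\|(f-\bar f)\mathbf 1_{\mathrm{safe}}\|_{4/3}&\leq C\sqrt{\En(f)/V},\label{eq:sobolev}\\
\sum_xd(x)\bigl(f(x)-\bar f(x)\bigr)^2&\leq C\log^2n\;\En(f)&&\text{in the wide case},\label{eq:wide}\\
\max|f-\bar f|+\sum_{i\notin\cS}|\Delta_i|&\leq o(1)\sqrt{\cD(f)}&&\text{in the narrow case}.\label{eq:narrow}
\end{align}
Here $\mathbf 1_{\mathrm{safe}}$ is the indicator of the safe blocks, and $o(1)$ does not depend on $f$.
\end{lemma}

\begin{proof}
\emph{Adjacent medians.}
Let $i\in\cS$ and $\Omega=B_i\cup B_{i+1}$. For $v$ strictly between $f_i$ and $f_{i+1}$, the set $\{f>v\}$ satisfies the hypothesis of \eqref{eq:cut}. There are $O(\mu m)$ edges in $\Omega^+$. By co-area and Cauchy--Schwarz,
$$
c\mu m|\Delta_i|\leq\sqrt{C\mu m\,\En_{\Omega^+}(f)}.
$$
Each edge lies in $O(1)$ of the arcs $\Omega^+$, so \eqref{eq:delta} follows.

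\medskip\noindent\emph{The narrow case.}
By Lemma~\ref{lem:safe}, on a safe block $B_i$ we have
\begin{equation}\label{eq:crude}
|f-f_i|^2\leq5m^3\En_{B_i^*}(f)\leq5m^6\cD(f)/n .
\end{equation}
Let $J$ run from a safe block to the next, with unsafe blocks between them. The oscillation of $f$ on $C_1\cap J$ is at most $\sum_{e\subseteq J^*}|\nabla f(e)|$. The arcs $J^*$ contain at most $e^{-cm}n$ edges in total, and cover each edge $O(m^3)$ times. So the oscillations sum to at most $Cm^3(e^{-cm}n\En(f))^{1/2}=o(1)\sqrt{\cD(f)}$. This proves \eqref{eq:narrow}.

\medskip\noindent\emph{Isoperimetry.}
Call a nonempty set $S\subseteq C_1$ \emph{minor} if it meets only safe blocks and contains at most half of each $C_1\cap B_i$. Put $b:=|\partial S|\geq1$. By \eqref{eq:cut}, at most $Cb/(\mu m)$ blocks contain more than $2\delta m$ vertices of $S$. Their total volume is at most $Cb$. Removing them leaves a sparse set $S'$ with $|\partial S'|\leq Cb$. Every component of $G[S']$ has a boundary edge, so there are at most $Cb$ components. Now \eqref{eq:sparse}, together with $b\leq V$ and $n\leq CV$, gives
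\begin{equation}\label{eq:iso}
\vol(S)\leq C|\partial S|\log n,
\qquad
|\partial S|\geq cV\pg(S)^{21/20}.
\end{equation}

Let $g$ be the positive or the negative part of $(f-\bar f)\mathbf 1_{\mathrm{safe}}$. Its nonempty level sets are minor. Each boundary with index in $\cS$ is passed over by $O(\mu m)$ edges. So by \eqref{eq:delta}, the non-exceptional edges contribute at most $C\En(f)$ to $\En(g)$. In the wide case, \eqref{eq:cheeger} and \eqref{eq:iso} now give \eqref{eq:wide}. In the narrow case, \eqref{eq:crude} gives $\En(g)\leq Cm^7\En(f)$. Apply H\"older's inequality separately to the exceptional and the other edges. In both cases,
$$
W:=\Bigl(\frac1V\sum_e|\nabla g(e)|^{3/2}\Bigr)^{2/3}\leq C\sqrt{\En(f)/V}.
$$

Let $g^*(u):=\inf\{v\geq0:\pg(g>v)\leq u\}$ be the decreasing rearrangement of $g$. At most $2uV$ edges meet $\{g>g^*(2u)\}$. Integrating the second bound of \eqref{eq:iso} over the levels between $g^*(2u)$ and $g^*(u)$ gives
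$$
cu^{21/20}\bigl(g^*(u)-g^*(2u)\bigr)\leq(2u)^{1/3}W .
$$
Since $g^*$ vanishes on $[1,\infty)$, dyadic summation yields $g^*(u)\leq Cu^{-43/60}W$. As $\frac43\cdot\frac{43}{60}<1$, we obtain $\|g\|_{4/3}\leq CW$. This proves \eqref{eq:sobolev}.
\end{proof}

\subsection{The corrector}

For an antisymmetric function $\theta$ on oriented edges, put $\dv\theta(x):=d(x)^{-1}\sum_{y\sim x}\theta(x,y)$. Then
\begin{equation}\label{eq:parts}
\sum_e\nabla f(e)\theta(e)=-\sum_xd(x)f(x)\dv\theta(x).
\end{equation}
On each component of $G$ with an edge, let $\nabla^*=-\dv$ be the adjoint of $\nabla$. Here edges carry counting measure and vertices carry the weights $d$. The lazy walk on the component is $Q=I-\frac12\nabla^*\nabla$. Define
$$
M:=I-\tfrac12\nabla\nabla^*,\qquad
\chi_t:=\tfrac12\sum_{j<t}Q^j\dv r,\qquad
\theta_t:=M^tr=r+\nabla\chi_t .
$$
Thus $\chi_t(x)$ is the mean displacement of the lazy walk from $x$ in $t$ steps. We have $|\chi_t|\leq tm$, $|\theta_t|\leq(2t+1)m$, and $|\dv\theta_t|=|Q^t\dv r|\leq m$. The operators $\nabla\nabla^*$ and $\nabla^*\nabla$ have the same nonzero spectrum. Hence $0\preceq M\preceq I$, and on each component
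\begin{equation}\label{eq:trace}
\tr M^t=\#\text{edges}-\#\text{vertices}+\tr Q^t .
\end{equation}

\begin{lemma}[An almost divergence-free field]\label{lem:corrector}
Suppose $\rho=0$, and fix $\eta>0$. There is $t$ such that $\theta:=\theta_t$ has the following properties, with high probability on $\cW$.
\begin{enumerate}
\item[(i)] $\|\dv\theta\|_4\leq\eta m$.
\item[(ii)] For every arc $J$, the sum of $\theta(e)^2$ over edges of $C_1$ starting in $J$ is at most $\cK(|J|+\eta n)$.
\item[(iii)] Let $\Phi_i$ be the sum of $\theta(e)$ over edges of $C_1$ passing over the boundary between $B_i$ and $B_{i+1}$. Then $\sum_{i\in\cS}(\Phi_i-\cK)^2\leq\eta^2\cK^2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Bounded degree.}
Suppose $\mu_\infty<\infty$. On $C_1$,
$$
\sum_xd(x)\dv\theta_t(x)^2=\langle r,2(I-M)M^{2t}r\rangle\leq\frac{m^2V}{2t}.
$$
With $|\dv\theta_t|\leq m$, this gives (i) for large $t$.

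For $k\geq2$, put $\cK_{t,k}:=n^{-1}\E\sum_{e\in E(G_k)}r(e)\theta_t(e)$. Consider the tree that approximates the neighbourhood of a retained edge $e$, with its other edges oriented away from $e$. The entries $M^t(e,e')$ and the event $e\in G_k$ depend only on the shape of the tree. Given the shape, $r(e')$ has mean zero for $e'\neq e$, by reflection. So the conditional mean of $\theta_t(e)$ is $M^t(e,e)r(e)$. The law of the shape does not depend on $r(e)$. Consequently,
$$
\cK_{t,k}=\frac{\kappa_m}n\,\E\tr\bigl(M^t|_{G_k}\bigr)+o(m^2).
$$
Insert \eqref{eq:trace}, and let $n\to\infty$ and then $k\to\infty$. The expected number of edges minus vertices of $G_k$, divided by $n$, tends to $\frac12\mu(1-q^2)-(1-q)$ evaluated at $\mu_\infty$. The remaining term tends to $\E[Q^t(o,o);\,|\mathcal T|=\infty]$, where $\mathcal T$ is the Poisson tree with root $o$. This vanishes as $t\to\infty$, because return probabilities tend to zero on an infinite connected graph. We may therefore fix $t$ so that $\cK_{t,k}/\cK$ is as close to one as we wish, for all large $k$ and then large $n$.

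Since $M^{2t}\preceq M^t$, we have $\E\sum_{e\in E(G_k)}\theta_t(e)^2\leq n\cK_{t,k}$. By translation invariance, the edges starting in $J$ contribute at most $|J|\cK_{t,k}$. Apply \eqref{eq:var} to a fixed fine partition of the cycle. Since $C_1\subseteq G_k$, this gives (ii).

Define $\Phi_i'$ as $\Phi_i$, with $G_k$ in place of $C_1$. An edge $e$ passes over $r(e)$ gaps between consecutive vertices. Translation invariance therefore gives $\E\Phi_i'=\cK_{t,k}$, and \eqref{eq:var} gives $\Var\Phi_i'=O(m^3)=o(\cK^2)$. By Markov's inequality, $\sum_i(\Phi_i'-\cK_{t,k})^2=o(\cK^2N)$ with high probability. For $i\in\cS$, only $O(\mu m)$ edges pass over the boundary. Hence
$$
\sum_{i\in\cS}(\Phi_i-\Phi_i')^2\leq C(2t+1)^2m^2\cdot\mu m\cdot\vol(G_k\setminus C_1).
$$
Now (iii) follows from \eqref{eq:rest} on letting $k\to\infty$.

\medskip\noindent\emph{Diverging degree.}
If $\mu_\infty=\infty$, take $t=0$ and $k=1$. Then $\theta=r$ and $\cK_{0,1}=\mu\kappa_m/2\sim\cK$. The sums above have independent terms, and the same arguments give (ii) and (iii). Given $d(x)$, the displacements at $x$ are sampled without replacement from a symmetric set, so $\E[d(x)\dv r(x)^2]\leq\kappa_m$. Thus $\|\dv r\|_2=o(m)$ with high probability, and (i) follows from $|\dv r|\leq m$.
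\end{proof}

\subsection{Convergence of energies}

\begin{proposition}[Homogenization]\label{prop:hom}
Suppose $\rho=0$. The following hold along every sequence of graphs in $\mathcal G_n$.
\begin{enumerate}
\item[(i)] If $\cD(f)$ and $\pg(f)$ are bounded, then along a subsequence there is $F\in H^1(\mathbb T)$ with
$$
\max_x|\bar f(x)-F(x/n)|\to0,\qquad \|f-\bar f\|_{4/3}\to0,\qquad \int F'^2\leq\liminf\cD(f).
$$
\item[(ii)] For every smooth $F$ on $\mathbb T$ there are functions $f$ with
$$
\max_x|f(x)-F(x/n)|\to0,\qquad \limsup\cD(f)\leq\int F'^2 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta>0$, and take $t$ and $\theta$ from Lemma~\ref{lem:corrector}. For smooth $\psi$ and $e=(x,y)$, write $\psi(e):=\psi(x/n)$. Splitting the cycle into about $\eta^{-1/2}$ arcs gives
\begin{equation}\label{eq:weighted}
\sum_e\psi(e)^2\theta(e)^2\leq\cK n\Bigl(\int\psi^2+O_\psi(\sqrt\eta)\Bigr).
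\end{equation}
For (ii), take $f(x):=F((x+\chi_t(x))/n)$. Then $\nabla f(e)=(F'(x/n)+o(1))\theta(e)/n$, so $\cD(f)\leq\int F'^2+O(\sqrt\eta)$. Let $\eta\to0$ slowly.

\medskip\noindent\emph{Compactness.}
Under the assumptions of (i), Lemma~\ref{lem:median} gives
$$
\sum_{i\in\cS}\Delta_i^2=O(1/N),\qquad \sum_{i\notin\cS}|\Delta_i|\to0,\qquad \|f-\bar f\|_{4/3}\to0 .
$$
In particular $\bar f$ is bounded. The piecewise linear functions on $[0,1]$ with initial value $f_1$ and slopes $N\Delta_i\mathbf 1_{i\in\cS}$ are bounded in $H^1$. A subsequence converges weakly and uniformly to a function $F$, which is periodic and is the uniform limit of $\bar f$. For smooth $\psi$, we have $\sum_{i\in\cS}\Delta_i\psi(i/N)\to\int F'\psi$.

\medskip\noindent\emph{The test flow.}
Let $\vartheta(e):=\psi(e)\theta(e)$ on non-exceptional edges of $C_1$, and $\vartheta(e):=0$ otherwise. Its divergence is supported on safe blocks. At a vertex $x$ meeting no exceptional edge, it equals $\psi(x/n)\dv\theta(x)+o(m)$. The other vertices have total $\pg$-mass $o(1)$, and there the divergence is $O((2t+1)m)$. Thus $\|\dv\vartheta\|_4=O_\psi(\eta m)$. By \eqref{eq:parts}, \eqref{eq:sobolev} and H\"older's inequality,
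$$
\Bigl|\sum_e\nabla(f-\bar f)(e)\,\vartheta(e)\Bigr|\leq C_\psi\eta m\sqrt{V\En(f)}=O_\psi(\eta\cK).
$$

Let $\widetilde\Phi_i$ be the flux of $\vartheta$ over the $i$th boundary. It vanishes for $i\notin\cS$. For $i\in\cS$, both $\widetilde\Phi_i$ and $\Phi_i$ are $O((2t+1)\cK)$. For all but $o(N)$ indices, $\widetilde\Phi_i=\psi(i/N)\Phi_i+o(\cK)$. Cauchy--Schwarz and Lemma~\ref{lem:corrector}(iii) give
$$
\sum_e\nabla\bar f(e)\,\vartheta(e)=\sum_{i\in\cS}\Delta_i\widetilde\Phi_i=\cK\Bigl(\int F'\psi+O_\psi(\eta)\Bigr).
$$
On the other hand, \eqref{eq:weighted} gives
$$
\Bigl|\sum_e\nabla f(e)\vartheta(e)\Bigr|^2\leq\cK^2\cD(f)\Bigl(\int\psi^2+O_\psi(\sqrt\eta)\Bigr).
$$
Letting $\eta\to0$, we get $(\int F'\psi)^2\leq\liminf\cD(f)\int\psi^2$. Taking the supremum over $\psi$ proves (i).
\end{proof}

\section{Traps}\label{sec:traps}

Throughout this section we are in the wide case. Define
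$$
\gsp:=\inf_g\frac{\En(g)}{2\sum_xd(x)g(x)^2},\qquad
\Rsp(y):=\sup_g\frac{g(y)^2}{\En(g)},
$$
where $g$ ranges over nonzero nonnegative functions on $C_1$ with sparse support.

\subsection{Pendant trees}

A rooted tree is \emph{pendant} if it occurs as $G[S]$, where $S\subseteq C_1$ and $\partial S$ is a single edge at the root.

\begin{lemma}[Attaching a tree]\label{lem:pendant}
Suppose $a<\infty$, and fix $\eps>0$. Consider a family of rooted trees with $O(\log n)$ vertices each. If the expected number of components of $G$ isomorphic to members of the family is at least $n^\eps$, then with high probability some member is pendant.
\end{lemma}

\begin{proof}
Write $G=G'\cup G''$ with independent $G'$ and $G''$, where $G''$ has retention probability $p''=1/(m\log^3n)$. Let $Y$ count the components of $G'$ in the family. Passing from $G$ to $G'$ changes the expected count by a factor $1+o(1)$. For two disjoint trees, the joint probability of being components exceeds the product by a factor at most $(1-p)^{-O(\log^2n)}=1+o(1)$. Hence $Y\to\infty$ in probability, by the second moment method.

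With high probability, the largest component of $G'$ has at least $32\delta m$ vertices in each block, and so lies in $C_1$. Given $G'$, the roots of the $Y$ trees receive a $G''$-edge to it independently, each with probability at least $c/\log^3n$. Here $Y\geq n^{\eps/2}$ with high probability, by the same second moment bound. Each tree meets two or more $G''$-edges with probability $O(\log^{-4}n)$. By Chebyshev's and Markov's inequalities, with high probability some tree has the first property and not the second.
\end{proof}

\subsection{Sublogarithmic degree}

Assume $a=0$, and put $h:=\log n/\mu\to\infty$. Let $\mathsf T(w):=\sum_{s\geq1}s^{s-1}w^s/s!$ be the tree function, so that $\mathsf Te^{-\mathsf T}=w$ on $[0,1/e]$. Define
$$
z_*:=\sqrt{I(\mu)},\qquad U(z):=-\log\mathsf T\bigl(\mu e^{-\mu+z^2}\bigr),\qquad 0\leq z\leq z_* .
$$
Then $U+e^{-U}=\mu-\log\mu-z^2$, and $U$ decreases from $U(0)=\log\frac1{\mu q}$ to $U(z_*)=0$. Computing the area under $\sqrt U$ in two ways gives
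$$
\Lambda:=\Lambda(\mu)=\int_0^{z_*}\sqrt{U(z)}\,dz .
$$
Since $z_*^2-z^2\leq U(z)\leq z_*^2-z^2+1$, the quantities $\Lambda$, $z_*^2$ and $U(0)$ all have order $\mu$.

Fix $K$ and a deterministic set of at most $K$ \emph{labels} in $[0,z_*]$. A \emph{labelled trap} consists of:
\begin{itemize}
\item a tree in $G$ whose vertex set $S$ satisfies $|S|\leq Kh$ and $|\partial S|\leq K$;
\item a path $x_1,\ldots,x_\ell$ in this tree;
\item a label $z(x)$ for each $x\in S$, with at most $K$ tree edges joining different labels.
\end{itemize}
Its \emph{action} is $\mathcal A:=\sum_{x\in S}z(x)^2+\sum_{i=1}^\ell U(z(x_i))$.

\begin{lemma}[Bound on the action]\label{lem:action}
For fixed $K$ and $\eps>0$, with high probability every labelled trap has $\mathcal A\leq(1+\eps)\log n$.
\end{lemma}

\begin{proof}
By Markov's inequality, it suffices to show that the expected sum of $e^{\mathcal A}$ over labelled traps is $n(\log n)^{O(1)}$. A host tree with $s\leq Kh$ vertices has $2ms-O(s^2)$ host boundary edges, and $ps^2\to0$. So it is retained, with $|\partial S|\leq K$, with probability at most $(\log n)^{O(1)}p^{s-1}e^{-\mu s}$.

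Delete the path edges and the edges joining different labels. What remains are pieces with constant label: one rooted at each $x_i$, and at most $K$ others, rooted at their vertices nearest to $x_1$. At most $(2m)^{s-1}s^{s-1}/s!$ host trees with $s$ vertices contain a given root. So the total weight of the pieces with a given root and label $z$ is at most
$$
\sum_{s\geq1}\mu^{s-1}\frac{s^{s-1}}{s!}e^{(z^2-\mu)s}=\frac{e^{-U(z)}}\mu .
$$
The edge leading into a piece from a given vertex contributes $2mp=\mu$. Thus each path piece contributes at most one, once its factor $e^{U(z)}$ is included. Each other piece contributes at most $K^2h$, for the choice of its label and its point of attachment. There are $n$ choices for $x_1$, and $(\log n)^{O(1)}$ choices for $\ell$ and the labels along the path.
\end{proof}

The next lemma reduces general functions to functions on small, tree-like sets.

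\begin{lemma}[Localization]\label{lem:localize}
With high probability, every $g\geq0$ with sparse support in $C_1$ is a sum of nonnegative functions $g=g_0+\sum_Sg_S$ with
$$
\En(g_0)+\sum_S\En(g_S)\leq\En(g),\qquad \sum_xd(x)g_0(x)^2\leq C\En(g).
$$
The supports $S$ of the $g_S$ are disjoint and connected. Each has at most $Ch$ vertices and spans at most $|S|+C$ edges.

Moreover, suppose $\En(g_S)\leq(C'/h)\max g_S^2$, and fix $\eta>0$. Then every subinterval of $[\eta\max g_S,\max g_S]$ of length $\eta\max g_S$ contains a level $v$ with $|\partial\{g_S>v\}|=O(1/\eta)$.
\end{lemma}

\begin{proof}
Call a connected sparse set \emph{large} if it has more than $C''h$ vertices. If $C''$ is large, then \eqref{eq:sparse} shows that large sets have $|\partial S|\geq\log n$, and hence $\vol(S)\leq C|\partial S|$. Put
$$
g_0(x):=\int_0^\infty\mathbf 1\{x\text{ lies in a large component of }\{g>v\}\}\,dv .
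$$
The level sets of $g_0$ are unions of large components, so \eqref{eq:cheeger} gives $\sum dg_0^2\leq C\En(g_0)$. On each edge, the increments of $g_0$ and $g-g_0$ have the same sign. Two components of level sets are either nested, or disjoint and non-adjacent. So each component $S$ of the support of $g-g_0$ has at most $C''h$ vertices. Let $g_S$ be the restriction of $g-g_0$ to $S$. The energy inequality follows.

By \eqref{eq:forests}, the expected number of connected subgraphs with $s\leq C''h$ vertices and $s-1+j$ edges is at most $n(e\mu)^s(s^2p)^j\leq n^{1+C''-j/20}$. A large fixed $j$ gives the bound on the edges spanned.

For the last claim, normalize $\max g_S=1$. Every increment of $g_S$ is $o(1)$, so only edges inside $S$ cross levels above $\eta$. Their increments sum to at most $\sqrt{Ch\En(g_S)}=O(1)$. Apply the co-area formula.
\end{proof}

\begin{proposition}[Extremal traps]\label{prop:traps}
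If $a=0$, then with high probability:
\begin{enumerate}
\item[(i)] $\gsp\geq(1-o(1))\Lambda^2/\log^2n$ and $\gamma\leq(1+o(1))\Lambda^2/\log^2n$;
\item[(ii)] $\max_y\Rsp(y)\leq(1+o(1))\log n/U(0)$, and some pendant tree with $O(\log n)$ vertices has a vertex at distance $(1-o(1))\log n/U(0)$ from its root.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\eps>0$.

\medskip\noindent\emph{Step 1: the lower bound on $\gsp$.}
Suppose $\gsp\leq(1-\eps)^2\Lambda^2/\log^2n=O(h^{-2})$ along a subsequence, and decompose a minimizer as in Lemma~\ref{lem:localize}. The part $g_0$ has negligible weighted norm. So some $g=g_S$ satisfies $\En(g)\leq(2+o(1))\gsp\sum dg^2$. A path from a maximum of $g$ to the outside of $S$ shows that $\max g^2\leq|S|\En(g)=o(\sum dg^2)$.

Write $\sum dg^2$ as the sum of $g(x)^2+g(y)^2$ over edges $xy$. Boundary edges contribute at most $\En(g)$. The edges of $G[S]$ outside a rooted spanning tree contribute $O(\max g^2)$. A tree edge with child $x$ contributes at most $(2+\eta)g(x)^2+(1+1/\eta)|\nabla g|^2$, for any $\eta>0$. Therefore $\sum dg^2\leq(2+o(1))\sum g^2$, and
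$$
\En(g)\leq(4+o(1))\gsp\sum g^2 .
$$
It follows that $\En(g)\leq(C/h)\max g^2$ and $\max g^2\leq(C/h)\sum g^2$.

Choose $v\in[\eta\max g,2\eta\max g]$ with $|\partial\{g>v\}|=O(1/\eta)$. Replacing $g$ by $(g-v)_+$ does not increase the energy, and multiplies the $\ell^2$ norm by at least $1-C\eta$. Restrict to a suitable component of the new support, which we again call $S$. For small $\eta$ we obtain
$$
|\partial S|=O(1),\qquad \En(g)\leq\lambda\sum g^2,\qquad \sqrt\lambda:=(2-\eps)\Lambda/\log n .
$$

Normalize $\max g=z_*$. Then $\En(g)\leq Cz_*^2/h$, and $\sum_e|\nabla g(e)|=O(z_*)$ because $O(h)$ edges meet $S$. Fix a large integer $k$. For $1\leq j<k$, choose a level $v_j$ between $(j-1)z_*/k$ and $jz_*/k$ that is crossed by $O(k)$ edges, and put $v_k:=z_*$. Give $x\in S$ the label $z(x):=jz_*/k$, where $j$ is least with $g(x)\leq v_j$. Then $g\leq z\leq g+2z_*/k$.

In a spanning tree of $S$, take the path $x_1,\ldots,x_\ell$ from a vertex with a neighbour $x_0\notin S$ to a maximum of $g$. This is a labelled trap for some fixed $K$. Its increments are $o(z_*)$. Using the arithmetic--geometric mean inequality as in Modica and Mortola \cite{MM}, we get
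\begin{align*}
\mathcal A&\geq\sum_{i=1}^\ell\left(\frac{(g(x_i)-g(x_{i-1}))^2}\lambda+U(z(x_i))\right)
\geq\frac2{\sqrt\lambda}\sum_{i=1}^\ell|g(x_i)-g(x_{i-1})|\sqrt{U(z(x_i))}\\
&\geq\frac2{\sqrt\lambda}\int_{3z_*/k}^{z_*}\sqrt U
\geq\frac2{2-\eps}\left(1-\frac Ck\right)\log n .
\end{align*}
For large $k$ this contradicts Lemma~\ref{lem:action}.

\medskip\noindent\emph{Step 2: the upper bound on $\Rsp$.}
Suppose $g(y)=1$ and $1/\En(g)\geq(1+\eps)\log n/U(0)$, a quantity of order $h$. By truncation we may assume $g\leq1$. In Lemma~\ref{lem:localize}, $g_0(y)\to0$, so $g_S(y)\to1$ for some $S$. Choose $v\in[\eta,2\eta]\cdot\max g_S$ with $|\partial\{g_S>v\}|=O(1/\eta)$. In a spanning tree of the component of $y$ in $\{g_S>v\}$, take a path from an endpoint of a boundary edge to $y$. If it has $\ell$ vertices, Cauchy--Schwarz gives $(1-3\eta)^2\leq\ell\,\En(g)$. With all labels zero, the action is $\ell U(0)$. For small $\eta$ this contradicts Lemma~\ref{lem:action}.

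\medskip\noindent\emph{Step 3: counting tree components.}
Consider a component consisting of a marked path $x_1,\ldots,x_\ell$, with a tree of $w_i\geq1$ vertices rooted at each $x_i$. Suppose $\sum w_i=O(h)$. A labelled tree with $s=O(h)$ vertices has $(1+o(1))n(2m)^{s-1}$ embeddings in the host. Each is a component with probability $(1+o(1))p^{s-1}e^{-\mu s}$. So for any $z_1,\ldots,z_\ell\in[0,z_*)$, the expected number of such marked components is
\begin{equation}\label{eq:tilt}
(1+o(1))\frac n\mu\prod_{i=1}^\ell\frac{w_i^{w_i-1}}{w_i!}(\mu e^{-\mu})^{w_i}
=(1+o(1))\frac n\mu\prod_{i=1}^\ell e^{-U(z_i)-z_i^2w_i}\,\Prob(W_i=w_i).
\end{equation}
Here the $W_i$ are independent, and $\Prob(W_i=w)=e^{U(z_i)}w^{w-1}(\mu e^{-\mu+z_i^2})^w/w!$. Their means are $1/(1-e^{-U(z_i)})$, which equals $-U'(z_i)/(2z_i)$ for $z_i>0$. Their means and variances are bounded when $z_i\leq(1-\eta)z_*$. A component has only $O(h^2)$ markings.

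Take all $z_i=0$ and $\ell=\lfloor(1-\eps)\log n/U(0)\rfloor$. Summing \eqref{eq:tilt} over $\sum w_i\leq Ch$ gives $n^{\eps-o(1)}$ or more components in expectation. Lemma~\ref{lem:pendant}, with root $x_1$, completes the proof of (ii).

\medskip\noindent\emph{Step 4: the upper bound on $\gamma$.}
Now let $\sqrt\lambda:=2(1+\eps)\Lambda/\log n$. Define $z_0:=0$ and $z_{i+1}:=z_i+\sqrt{\lambda U(z_i)}$, and stop at the last index $\ell$ with $z_\ell\leq(1-\eta)z_*$. On $[0,1-\eta]$, the functions $\zeta\mapsto U(\zeta z_*)/\mu$ and $\zeta\mapsto1/(1-e^{-U(\zeta z_*)})$ converge uniformly to positive continuous limits. Hence $\ell\asymp h$, and Riemann sums give
$$
\frac1\lambda\sum_i(z_i-z_{i-1})^2\sim\sum_iU(z_i)\sim\frac1{\sqrt\lambda}\int_0^{(1-\eta)z_*}\sqrt U\,dz,
\qquad
\sum_iz_i^2\,\E W_i\sim\frac1{\sqrt\lambda}\int_0^{(1-\eta)z_*}z\,(-\sqrt U)'\,dz .
$$
After integration by parts, each of the three sums equals $(1+o_\eta(1))\Lambda/\sqrt\lambda$, where $o_\eta(1)$ tends to zero as $n\to\infty$ and then $\eta\to0$.

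By Chebyshev's inequality, with probability tending to one, $\sum z_i^2W_i\sim\sum z_i^2\,\E W_i$ and $\sum W_i\leq Ch$. Sum \eqref{eq:tilt} over these values. The expected number of components is at least $n^{1-(1+o_\eta(1))/(1+\eps)}\geq n^{\eps/2}$. By Lemma~\ref{lem:pendant}, one such tree is pendant with root $x_1$.

Let $g$ equal $z_i$ on the tree rooted at $x_i$, and zero elsewhere. Then $\En(g)=\sum(z_i-z_{i-1})^2$ and $\sum dg^2\geq2\sum z_i^2w_i-z_*^2$. The support of $g$ has $\pg$-mass $o(1)$, so $\gamma\leq(1+o_\eta(1))\lambda/4$. Letting $\eta\to0$ and $\eps\to0$ proves (i).
\end{proof}

\subsection{Logarithmic degree}

\begin{lemma}[Low-degree vertices]\label{lem:low}
If $a>0$, then $\gsp\geq c$ with high probability. If $0<a\leq1$, put $k:=\lfloor1/a\rfloor$ and $X:=\{x:d(x)\leq\eps\mu\}$, with $\eps>0$ small. Then with high probability:
\begin{enumerate}
\item[(i)] every component of $G[X]$ has at most $k$ vertices, and every vertex has at most $k$ neighbours in $X$;
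\item[(ii)] if $\rho>0$, then $G[X]$ is a forest;
\item[(iii)] if $ka<1$, then a path with $k$ vertices, rooted at an end, is pendant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subseteq C_1$ be connected and sparse. If $|\partial S|\geq\log n$, then \eqref{eq:sparse} gives $\vol(S)\leq C|\partial S|$. Otherwise it gives $|S|\leq C$, and then $\vol(S)\leq|\partial S|+|S|^2\leq C'|\partial S|$. So $\gsp\geq c$ by \eqref{eq:cheeger}.

Given a set of bounded size, its vertices independently have at most $\eps\mu$ neighbours outside it, each with probability at most $n^{-a+\eps'}$, where $\eps'\to0$ with $\eps$. The expected number of trees with at most $k+2$ vertices is $n^{1+o(1)}$. Since $(k+1)a>1$, with high probability none has $k+1$ vertices in $X$. This gives (i). If $\rho>0$, the expected number of cycles of length at most $k$ is $n^{o(1)}$, which gives (ii). The expected number of path components with $k$ vertices is $n^{1-ka+o(1)}$, so (iii) follows from Lemma~\ref{lem:pendant}.
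\end{proof}

\section{Sharp spectral gap}\label{sec:gap}

\subsection{Diffusion and traps}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
Put $\gd:=\sigma\pi^2\kappa_m/n^2$. By Theorem~\ref{thm:giant}(b),
\begin{equation}\label{eq:rayleigh}
\frac{\En(f)}{2V}=(1+o(1))\,\gd\,\frac{\cD(f)}{4\pi^2}.
\end{equation}

\noindent\emph{Upper bounds.}
If $\rho=0$, apply Proposition~\ref{prop:hom}(ii) to $F(u)=\cos2\pi u$. With \eqref{eq:volume}, this gives $\gamma\leq(1+o(1))\gd$. In the wide case with $a=0$, Proposition~\ref{prop:traps} gives $\gamma\leq(1+o(1))\Lambda^2/\log^2n$. If $\rho>0$, the second term is the minimum in the theorem. In the narrow case, or if $a>0$, the first term is the minimum. So the upper bound holds in all cases.

\medskip\noindent\emph{Lower bound.}
Let $f$ be an eigenfunction with $\pg(f)=0$, $\|f\|_2=1$ and $\En(f)=2V\gamma$. The upper bound gives $\En(f)=o(\mu m)$. If $\rho=0$, then $\cD(f)$ is bounded. Pass to a subsequence with limit $F$ as in Proposition~\ref{prop:hom}(i). By \eqref{eq:volume}, $\int F=0$, so $\int F'^2\geq4\pi^2\int F^2$. If $\rho>0$, then $N$ is bounded, and \eqref{eq:delta} and \eqref{eq:sobolev} give $\max|\bar f|\to0$ and $\|f-\bar f\|_{4/3}\to0$. In that case put $F:=0$.

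In the narrow case, \eqref{eq:narrow} shows that $f$ converges uniformly to $F$. Hence $\int F^2=1$, and \eqref{eq:rayleigh} gives $\gamma\geq(1-o(1))\gd$.

In the wide case, put $K:=\max|F|+2$ and write $f=f^0+f^+-f^-$, where $f^\pm:=(\pm f-K)_+$. Then
$$
\En(f)\geq\En(f^0)+\En(f^+)+\En(f^-).
$$
The bounded function $f^0$ has the same block medians as $f$, and $\|f^0\|_2^2\to\int F^2$. The supports of $f^\pm$ have $\pg$-mass $o(1)$, so
$$
\|f^+\|_2^2+\|f^-\|_2^2\to1-\int F^2 .
$$
These supports are sparse. Indeed, if $f>K$ at more than $2\delta m$ vertices of $B_i$, then \eqref{eq:cut} applies to $\{f>v\}$ for all $v\in(K-1,K)$. Co-area would give $c\mu m\leq\sqrt{C\mu m\En(f)}$, which contradicts $\En(f)=o(\mu m)$. The same argument applies to $f^-$.

Apply Proposition~\ref{prop:hom}(i) to $f^0$ when $\rho=0$, and apply the definition of $\gsp$ to $f^\pm$. We obtain
$$
\gamma\geq\gd\Bigl(\int F^2-o(1)\Bigr)_++\gsp\Bigl(1-\int F^2-o(1)\Bigr)_+\geq(1-o(1))\min\{\gd,\gsp\}.
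$$
Proposition~\ref{prop:traps} for $a=0$, and Lemma~\ref{lem:low} for $a>0$, complete the proof.
\end{proof}

\subsection{Linear bandwidth and logarithmic degree}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
Take $k$ and $X$ from Lemma~\ref{lem:low}. By \eqref{eq:sparse}, components other than $C_1$ have bounded size, so they lie in $X$. Let $\mathsf A$ be the normalized adjacency matrix of $C_1$, with entries $(d(x)d(y))^{-1/2}$ on edges. Then $\gamma=(1-\lambda_2(\mathsf A))/2$. Split $\mathsf A$ according to $X\cap C_1$ and $X^c$. By Lemma~\ref{lem:low}(i) and Cauchy--Schwarz, the off-diagonal block has norm at most $\sqrt{k/(\eps\mu)}=o(1)$.

\medskip\noindent\emph{The block on $X^c$.}
Extended by zeros, this block is $Z(A_G/\mu)Z$, where $A_G$ is the adjacency matrix and $Z$ is diagonal with entries $\sqrt{\mu/d(x)}\,\mathbf 1_{x\notin X}$. These entries are bounded. Since $\mu\to\infty$, all but $o(n)$ of them are $1+o(1)$. For $\mu=O(\log n)$, the bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH} gives $\|A_G-pA_H\|=O(\sqrt{\log n})$ with high probability. With $P_H:=A_H/(2m)$, we also have, as in \cite[Section 5.5]{CLS},
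$$
\|(Z-I)P_H\|_{\mathrm{HS}}^2=\frac1{2m}\sum_x(Z_{xx}-1)^2=o(1).
$$
So the block is within $o(1)$ of $P_H$ in operator norm. The two largest eigenvalues of $P_H$ are $1$ and $1-2\Gamma_{n,m}+o(1)$. Both the second of these and $\lambda_2(\mathsf A)$ are at least $-o(1)$, because the matrices have trace zero. The added zeros therefore do not affect the conclusion.

\medskip\noindent\emph{The block on $X\cap C_1$.}
Let $S$ be a component of $G[X\cap C_1]$. It is a tree with at most $k$ vertices, and we root it at an endpoint of a boundary edge. Put $\phi:=\pi/(2k)$, and let $n_x$ be the number of descendants of $x$, including $x$. Define $u>0$ on $S$, up to a constant factor, by
$$
\frac{u(\text{parent of }x)}{u(x)}=\frac{\cos(n_x\phi)}{\cos((n_x-1)\phi)}=\cos\phi-\sin\phi\,\tan((n_x-1)\phi).
$$
The right side is nonnegative at the root as well. For a child $y$ of $x$, we have $u(y)/u(x)=\cos\phi+\sin\phi\tan(n_y\phi)$. The numbers $n_y$ sum to $n_x-1$, and $\tan$ is superadditive on $[0,\pi/2)$. Hence
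$$
\sum_{y\in S,\ y\sim x}u(y)\leq d(x)u(x)\cos\phi .
$$
So the largest eigenvalue of the block is at most $\cos\phi$. Equality holds for a pendant path with $k$ vertices, which exists when $k\geq2$ by Lemma~\ref{lem:low}(iii). When $k=1$, the block is zero or empty. Weyl's inequality now gives $\lambda_2(\mathsf A)=\max\{1-2\Gamma_{n,m},\cos\phi\}+o(1)$, as required.
\end{proof}

\section{Sharp hitting-time asymptotics}\label{sec:hit}

\subsection{Removing the short times}

Let $L$ be the combinatorial Laplacian of $C_1$, and put $\nu_x:=Q^T(x,\cdot)$. For signed measures of total mass zero, define $\langle\xi,\xi'\rangle_*:=\xi^{\mathsf T}L^+\xi'$. The associated norm is $\|\xi\|_*^2=\sup_f\xi(f)^2/\En(f)$.

The mean hitting time of the lazy walk is $\pg(y)^{-1}\sum_{t\geq0}(Q^t(y,y)-Q^t(x,y))$ \cite[Chapter 2]{AF}, and it equals $2H_G(x,y)$. Let $D$ be the degree matrix. Since $L=2D(I-Q)$, the series $\frac12\sum_tQ^tD^{-1}$ inverts $L$ on measures of mass zero. Splitting the sum at time $2T$ and using reversibility gives the exact identity
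\begin{equation}\label{eq:exact}
H_G(x,y)=V\bigl(g_y(y)-g_y(x)\bigr)+V\langle\nu_y-\nu_x,\nu_y-\pg\rangle_* .
\end{equation}
Put $\tau:=1/\mu+n/\cK$, so that $V\tau\asymp n+n^2/m^2$.

\begin{lemma}[Smoothing]\label{lem:smooth}
With high probability on $\cW$, uniformly in $x\in C_1$ and in $f$,
\begin{equation}\label{eq:smooth}
|\nu_x(f)-\bar f(x)|\leq o(1)\sqrt{\tau\En(f)} .
\end{equation}
In the wide case, $Q^{2T}(x,y)\leq Cd(y)/(\mu m)$ for all $x,y\in C_1$.
\end{lemma}

\begin{proof}
In $T$ steps the walk passes over at most $4T$ block boundaries. By \eqref{eq:delta}, those with index in $\cS$ change $\bar f$ by at most $\sqrt{CT\En(f)/(\mu m)}$. This is $o(\sqrt{\tau\En(f)})$, because $T=o(m+n/m)$. In the narrow case, \eqref{eq:narrow} completes the proof.

In the wide case we use Nash's argument. Applying \eqref{eq:cut} to a subset of size $\lfloor2\delta m\rfloor+1$ shows that
\begin{equation}\label{eq:mass}
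S\subseteq C_1\cap B_i,\quad |S|>2\delta m\quad\Longrightarrow\quad\vol(S)>c\mu m .
\end{equation}
Let $u_t(y):=Q^t(x,y)/d(y)$ and $e_t:=\sum du_t^2$. Since $\sum du_t=1$, \eqref{eq:mass} shows that the block medians of $u_t$ sum to at most $C/(\mu m)$. Hence $\sum d\bar u_t^2\leq C/(\mu m)$. By \eqref{eq:wide},
$$
e_t-e_{t+1}\geq\tfrac12\En(u_t)\geq\frac c{\log^2n}\left(e_t-\frac C{\mu m}\right).
$$
As $e_0\leq1$, we get $e_T\leq C/(\mu m)$. Cauchy--Schwarz gives the bound on $Q^{2T}$. With \eqref{eq:wide}, it also gives
$$
|\nu_x(f-\bar f)|^2\leq\frac{C\log^2n}{\mu m}\En(f)=o(\tau\En(f)).\qedhere
$$
\end{proof}

\subsection{The spatial term}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
It suffices to consider arbitrary sequences of vertices with $x/n\to u$ and $y/n\to v$ in $\mathbb T$. Let $\xi$ be one of $\nu_y-\nu_x$, $\nu_y-\pg$ and $\nu_x-\pg$. Let $\xi^0$ be the corresponding measure $\delta_v-\delta_u$, $\delta_v-\mathrm{Leb}$ or $\delta_u-\mathrm{Leb}$. Put $\|\xi^0\|^2:=\sup_F\xi^0(F)^2/\int F'^2$. We claim that
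\begin{equation}\label{eq:norms}
\|\xi\|_*^2=\frac n{\cK}\|\xi^0\|^2+o(\tau).
\end{equation}

Suppose $m>n^{2/3}$, so that $n/\cK=o(\tau)$. By \eqref{eq:delta}, the oscillation of $\bar f$ is at most $C\sqrt{n\En(f)/\cK}$. With \eqref{eq:sobolev} and \eqref{eq:smooth}, this gives $\|\xi\|_*^2=o(\tau)$, which is \eqref{eq:norms}.

Suppose $m\leq n^{2/3}$. Choose $f$ attaining $\|\xi\|_*$, with $\cD(f)=1$ and $\pg(f)=0$. Along a subsequence, let $F$ be its limit from Proposition~\ref{prop:hom}(i). By \eqref{eq:volume} and \eqref{eq:smooth},
$$
\|\xi\|_*=\sqrt{n/\cK}\,|\xi(f)|=\sqrt{n/\cK}\,|\xi^0(F)|+o(\sqrt\tau)\leq\sqrt{n/\cK}\,\|\xi^0\|+o(\sqrt\tau).
$$
Conversely, for smooth $F$, take $f$ from Proposition~\ref{prop:hom}(ii). Since $Tm=o(n)$, we have $\xi(f)\to\xi^0(F)$. Smooth functions are dense in $H^1(\mathbb T)$, so the reverse inequality follows. This proves \eqref{eq:norms}.

If $s$ is the distance between $u$ and $v$, then $\|\delta_v-\delta_u\|^2=s(1-s)$, the effective resistance on the unit circle. The other two norms are equal by rotation invariance. Polarization gives
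$$
\langle\nu_y-\nu_x,\nu_y-\pg\rangle_*=\frac n{2\cK}\,s(1-s)+o(\tau).
$$
Insert this in \eqref{eq:exact}, and use $V/(2\cK)\sim n/(\sigma\kappa_m)$.
\end{proof}

\subsection{The maximal hitting time}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
In the narrow case, $Vg_y(x)\leq VT$ and $\varrho V$ are both $o(n^2/m^2)$. By \eqref{eq:volume}, $C_1$ has two vertices at cyclic distance $(\frac12-o(1))n$, so Theorem~\ref{thm:hit} gives the result. In the wide case with $a>1$, the result is the maximal hitting-time formula of \cite{CLS}, since $G$ is connected and $\sigma\to1$. We may therefore assume that we are in the wide case and $a\leq1$.

\medskip\noindent\emph{Reduction to a resistance.}
We have $\sum dg_y=T$ and $Lg_y=\delta_y-Q^{2T}(y,\cdot)$. In particular, $\En(g_y)\leq g_y(y)$. Put $v:=T/(c\mu m)=o(1/\mu)$, with $c$ from \eqref{eq:mass}. The set $\{g_y>v\}$ has volume at most $c\mu m$, so it is sparse. Thus every block contains some $x\in C_1$ with $g_y(x)\leq v$. Theorem~\ref{thm:hit} now gives
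$$
\max_{x,y}H_G(x,y)=V\max_yg_y(y)+\frac{n^2}{4\sigma\kappa_m}+o\left(n+\frac{n^2}{m^2}\right).
$$
Since $\varrho\geq c/\mu$, it remains to prove that $\max_yg_y(y)\sim\varrho$. Testing the definition of $\Rsp$ with $(g_y-v)_+$ gives
\begin{equation}\label{eq:toR}
g_y(y)\leq\Rsp(y)+2v .
\end{equation}

\noindent\emph{The lower bound.}
Let $g\geq0$ attain its maximum at $y$ and have support of volume $o(\mu m)$. By Lemma~\ref{lem:smooth},
$$
(1-o(1))g(y)\leq g(y)-Q^{2T}g(y)=g^{\mathsf T}Lg_y\leq\sqrt{\En(g)\,g_y(y)} .
$$
If $a\leq1$ and $a\neq1$, take the pendant tree from Proposition~\ref{prop:traps}(ii) or Lemma~\ref{lem:low}(iii). Let $y$ be a deepest vertex, and let $g$ be the potential of the unit current from $y$ to the outside of the tree. Then $g(y)=\En(g)\geq(1-o(1))\varrho$. If $a=1$, take $g=\mathbf 1_{\{y\}}$, where $y$ has minimum degree in $C_1$. In each case $g_y(y)\geq(1-o(1))\varrho$.

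\medskip\noindent\emph{The upper bound.}
For $a=0$, use \eqref{eq:toR} and Proposition~\ref{prop:traps}(ii). For $0<a\leq1$, let $g\geq0$ have sparse support and $\En(g)=1$. Lemma~\ref{lem:low} gives $\sum dg^2\leq C$, so $g=o(1)$ outside $X$. Every $y\in C_1$ is within $k=\lfloor1/a\rfloor$ steps of $X^c$. Hence $g(y)\leq\sqrt k+o(1)$, which settles the case $a<1$.

If $a=1$, then $k=1$. A vertex of $X$ has no neighbour in $X$, and any other vertex has at most one. So $\sum_{z\sim y}1/d(z)\leq2d(y)/(\eps\mu)$. Averaging over the neighbours of $y$ and applying Cauchy--Schwarz gives
$$
g(y)\leq\frac1{\sqrt{d(y)}}+\frac1{d(y)}\sum_{z\sim y}g(z)
\leq\frac1{\sqrt{d(y)}}+\frac C{d(y)}\Bigl(\sum_{z\sim y}\frac1{d(z)}\Bigr)^{1/2}
=\frac{1+o(1)}{\sqrt{d(y)}}.
$$
Thus $\Rsp(y)\leq(1+o(1))/d(y)$, and \eqref{eq:toR} completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{The near-critical regime.}
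Our arguments need $\mu$ to stay away from one. For $\mu=1+\eps$ we have $\sigma\sim\eps^2/3$ as $\eps\to0$. How fast may $\eps$ tend to zero, in terms of $m$ and $n$, with Theorems~\ref{thm:gap} and~\ref{thm:hit} remaining true?

\paragraph{Transition points.}
Theorem~\ref{thm:gap}(b) and Corollary~\ref{cor:max} exclude the values $\mu/\log n\to1/k$ with $k\geq2$, where their formulas jump. There the answer should depend on lower-order terms in $\mu$, through the first appearance of pendant trees with $k$ vertices.

\paragraph{Graphs that do not wind.}
We have not treated the largest component on the complement of $\cW$. It then unrolls onto an interval, and we expect the same factor $\sigma$, with reflecting boundary conditions in place of periodic ones.

\end{document}
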